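\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZU}{\mathcal{ZU}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Cyclic Subspaces and Finite Multiplicities in Branching Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a reductive Lie group of Harish-Chandra class and let $H$ be a symmetric subgroup satisfying a centralizer condition. Harris, He, and \'Olafsson proved that every discrete series representation of $G$ restricts to $H$ with finite multiplicities, in the continuous spectrum as well as the discrete spectrum. We give a short proof that works for every irreducible unitary representation. It consists of one construction of finite dimensional cyclic subspaces, applied first to $G$ and then to $H$.
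\end{abstract}

\maketitle

\section{Introduction}

When a unitary representation $\pi$ of a Lie group $G$ is restricted to a closed subgroup $H$ of type I, it decomposes as a direct integral
\begin{equation}\label{eq:int}
\pi|_H\cong\int_{\widehat H}^{\oplus}V_\sigma\otimes M_\sigma\,d\mu(\sigma).
\end{equation}
Here $V_\sigma$ is the Hilbert space of $\sigma$, and $H$ acts trivially on the Hilbert space $M_\sigma$. The multiplicity $m(\sigma,\pi|_H)=\dim M_\sigma$ is defined for almost every $\sigma$. A first question about a branching law is whether it has \emph{finite multiplicities}, that is, whether this function is finite almost everywhere.

In \cite{OV}, \O rsted and Vargas found a condition on a symmetric pair $(G,H)$ under which the discrete spectrum of $\pi|_H$ has finite multiplicities for every discrete series representation $\pi$. In \cite{HHO}, Harris, He, and \'Olafsson extended this to the whole spectrum. Their proof realizes $\pi$ in sections of a vector bundle, restricts normal derivatives to $H$, convolves with tempered characters, and uses the Plancherel formula to reduce the problem to the finite dimensionality of a space of spherical functions.

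A second approach has since become available. Frahm \cite{F} bounds $m(\sigma,\pi|_H)$ by $\dim\Hom_H(\pi^\infty,\sigma^\infty)$, using Hilbert--Schmidt Sobolev embeddings and the Gelfand--Kostyuchenko theorem. Kobayashi and Oshima \cite{KO} prove that this dimension is finite when $(G\times H)/\operatorname{diag}H$ is real spherical. Their proof uses hyperfunction boundary values; other finiteness proofs for real spherical spaces are given in \cite{KS} and \cite{AGKL}. This approach is not limited to the discrete series, and it covers more pairs than \cite{HHO}.

In this paper we prove the main theorem of \cite{HHO} without the machinery of either approach. We work with reductive groups of \emph{Harish-Chandra class}. Thus $\g=\operatorname{Lie}(G)$ is reductive, $G$ has finitely many components, $\Ad(G)\subset\operatorname{Int}\g_{\mathbb C}$, and the analytic subgroup with Lie algebra $[\g,\g]$ has finite center. Let $\tau$ be an involution of $G$. As in \cite[Section 4]{HHO}, the Cartan involution $\theta$ is taken to commute with $\tau$. We put $K=G^\theta$ and write
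$$\g=\fk\oplus\fs=\h\oplus\fq$$
for the decompositions into the $+1$ and $-1$ eigenspaces of $\theta$ and of $\tau$.

\begin{theorem}\label{thm:main}
Let $G$ be of Harish-Chandra class and let $H$ be an open subgroup of $G^\tau$, with $H=K_0\times H_1$ and $K_0$ compact. Suppose that maximal abelian subspaces $\fa\subset\fs\cap\fq$ and $\fb\subset\h_1\cap\fs$ satisfy
\begin{equation}\label{eq:hyp}
Z_{H_1\cap K}(\fa)\,Z_{H_1\cap K}(\fb)=H_1\cap K.
\end{equation}
Then $\pi|_H$ has finite multiplicities for every irreducible unitary representation $\pi$ of $G$.
\end{theorem}

For $\pi$ in the discrete series, this is Theorem 1.1 of \cite{HHO}. The constant multiplicity theorem of that paper is a separate result, which we neither use nor reprove.

The idea comes from spectral theory: an operator with $d$ cyclic vectors has spectral multiplicity at most $d$. Put $L=Z_{H\cap K}(\fa)$. We show that $\pi$ has a finite dimensional $L$-stable subspace $E$ that is cyclic for $H$. The same construction shows that each $\sigma\in\widehat H$ has a finite dimensional subspace $E_\sigma$ that is cyclic for $L$. Then
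\begin{equation}\label{eq:bound}
m(\sigma,\pi|_H)\le\dim\Hom_L(V_\sigma,E)\le\dim E\cdot\dim E_\sigma .
\end{equation}
Since $E$ is finite dimensional, its vectors can be evaluated in the fibers of \eqref{eq:int} with no estimates at all. Besides standard structure theory and direct integrals, the proof uses only the Poincar\'e--Birkhoff--Witt theorem and Harish-Chandra's basic theorem on $K$-finite vectors.

The algebraic step, Lemma \ref{lem:pbw}, is of a known kind, and we prove it in full. It goes back to Harish-Chandra's work on radial components. Versions for symmetric and real spherical subalgebras are due to van den Ban \cite{B}, Kr\"otz and Schlichtkrull \cite[Section 5]{KS}, and Aizenbud, Gourevitch, Kr\"otz, and Liu \cite[Proposition 4.2.2]{AGKL}; see also Yamashita \cite{Y}. The descent in two steps, from $G$ to $H$ and from $H$ to $L$, is due to \O rsted and Vargas \cite{OV}, who apply it to spherical functions. Our contribution is to express both steps as a single statement about cyclic subspaces, from which the multiplicities can be bounded directly.

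The examples of \eqref{eq:hyp} given in \cite{HHO} are the pairs
\begin{equation}\label{eq:pairs}
G=U(n,1;\F),\qquad H=K_0\times H_1=U(k;\F)\times U(n-k,1;\F),
\end{equation}
where $\F=\mathbb R,\mathbb C$, or $\mathbb H$, $1\le k<n$, and $n$ is even if $\F=\mathbb R$. For $\F=\mathbb C$ and $k=1$, a finer statement is proved in \cite[Proposition 1.3]{HHO} by K\"ahler geometry, and its authors ask about the other cases. In the last section, which is not needed for Theorem \ref{thm:main}, we obtain all cases from the same subspace $E$.

\section{A Bound for Multiplicities}

All Hilbert spaces are separable, and $\Hom_L$ denotes bounded $L$-equivariant linear maps. Given a unitary representation $\pi$ and a subgroup $R$, we call a subspace $E$ \emph{$R$-cyclic} if $\pi(R)E$ spans a dense subspace.

\begin{proposition}\label{prop:bound}
Let $\pi$ be a unitary representation of a second countable Lie group $H$ of type I, and let $L\subset H$ be a closed subgroup. If $\pi$ has a finite dimensional, $L$-stable, $H$-cyclic subspace $E$, then
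$$m(\sigma,\pi)\le\dim\Hom_L(V_\sigma,E)\quad\text{for almost every }\sigma.$$
\end{proposition}

\begin{proof}
Decompose $\pi$ as in \eqref{eq:int}. Represent each vector of a basis $e_1,\dots,e_d$ of $E$ by a measurable section. Evaluating these sections at $\sigma$ defines linear maps
$$T_\sigma:E\longrightarrow V_\sigma\otimes M_\sigma .$$
For $h\in H$, the vector $\pi(h)e_i$ is represented by $\sigma\mapsto(\sigma(h)\otimes1)T_\sigma e_i$. Two standard countability arguments (compare \cite[Section 1]{F}) show that, outside a null set,
\begin{enumerate}
\item[(i)] $T_\sigma$ is $L$-equivariant;
\item[(ii)] $T_\sigma E$ is $H$-cyclic in $V_\sigma\otimes M_\sigma$.
\end{enumerate}
For (i), the identity $T_\sigma\pi(l)e_i=(\sigma(l)\otimes1)T_\sigma e_i$ holds almost everywhere for each $l\in L$. Impose it on a countable dense subset of $L$, and extend it to $L$ by continuity. For (ii), take a countable dense subset $\Gamma\subset H$, and let $P_\sigma$ project onto the orthogonal complement of the vectors $(\sigma(\gamma)\otimes1)T_\sigma e_i$ with $\gamma\in\Gamma$, $1\le i\le d$. By Gram--Schmidt, $P_\sigma$ is measurable in $\sigma$. The operator $\int^\oplus P_\sigma\,d\mu$ annihilates $\pi(\Gamma)E$, whose span is dense. Hence $P_\sigma=0$ almost everywhere.

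Fix $\sigma$ satisfying (i) and (ii). For $w\in M_\sigma$, define
$$S_w:V_\sigma\longrightarrow E,\qquad S_wv=T_\sigma^*(v\otimes w).$$
By (i) and unitarity, $S_w\in\Hom_L(V_\sigma,E)$. If $S_w=0$, then the $H$-stable subspace $V_\sigma\otimes w$ is orthogonal to $T_\sigma E$, so $w=0$ by (ii). Thus $w\mapsto S_w$ embeds $M_\sigma$ linearly in $\Hom_L(V_\sigma,E)$.
\end{proof}

\section{A Space of Cyclic Vectors}

In this section $G$ is any group of Harish-Chandra class, and $\tau$ is any involution of $\g$ commuting with $\theta$. The case $\tau=\theta$ is allowed. As before, $\h=\g^\tau$, and $\fa$ is maximal abelian in $\fs\cap\fq$. Let $\U(\g)$ be the complex enveloping algebra, with center $\ZU(\g)$ and degree filtration $\U_j$.

We use the following classical theorem of Harish-Chandra (\cite{HC}; see \cite[Section 3.4]{W}). \emph{In an irreducible unitary representation of $G$, the $K$-finite vectors are smooth and dense, and they form an irreducible admissible $(\g,K)$-module on which $\ZU(\g)$ acts by scalars.}

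\begin{proposition}\label{prop:cyclic}
Let $R\subset G$ be a closed subgroup whose Lie algebra $\fr$ satisfies
\begin{equation}\label{eq:r}
\fr+Z_{\h\cap\fk}(\fa)=\h.
\end{equation}
Then every irreducible unitary representation $\pi$ of $G$ has a finite dimensional $R$-cyclic subspace that is stable under $Z_K(\fa)$.
\end{proposition}

The proof rests on one lemma. Recall that $\ad\fa$ is diagonalizable on $\g$ with real weights. Choose $Y\in\fa$ on which no nonzero weight vanishes, so that $Z_\g(Y)=Z_\g(\fa)$. Put $a=\exp Y$ and $\fr'=\Ad(a)^{-1}\fr$.

\begin{lemma}\label{lem:pbw}
There is an integer $N\geq0$ such that
$$\U_j\subset\fr'\,\U_{j-1}+\U_{j-1}\,\fk+\ZU(\g)\,\U_{j-1}\quad\text{for all }j>N.$$
\end{lemma}

\begin{proof}
Let $B$ be the orthogonal sum of the Killing form of $[\g,\g]$ and an inner product on the center $\fz$ of $\g$ that is invariant under $\theta$ and $\tau$. Then $B$ is nondegenerate and invariant, $\fk^\perp=\fs$, and $\h^\perp=\fq$.

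We first show that $\fr'+\fk=\fa^\perp$. The algebra $Z_{\h\cap\fk}(\fa)$ lies in $\fk$ and is fixed by $\Ad(a)$, so \eqref{eq:r} gives $\fr'+\fk=\Ad(a)^{-1}\h+\fk$. Hence
$$(\fr'+\fk)^\perp=\{X\in\fs\mid e^{\ad Y}X\in\fq\}.$$
This space contains $\fa$. Conversely, let $X$ belong to it. Applying $\tau$ to $e^{\ad Y}X$ gives $e^{-\ad Y}\tau X=-e^{\ad Y}X$, that is, $\tau\theta X=e^{2\ad Y}X$. The involution $\tau\theta$ fixes $Y$, so applying it again gives $X=e^{4\ad Y}X$. Since $\ad Y$ is diagonalizable over $\mathbb R$, we get $[Y,X]=0$. Thus $X$ lies in $\fs\cap\fq$ and centralizes $\fa$, and so $X\in\fa$.

Next, use $B$ to identify the complex symmetric algebra $S(\g)$ with the polynomials on $\g$. Let $I$ be the graded ideal generated by $\fr'+\fk=\fa^\perp$ and by the homogeneous $\g$-invariants of positive degree. Then $S(\g)/I$ is a quotient of the algebra of polynomials on $\fa$. With $n=\dim\g$, write
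$$\det(t-\ad X)=t^n+c_1(X)t^{n-1}+\dots+c_n(X).$$
Each $c_i$ lies in $I$. Every weight $\alpha$ satisfies $\alpha^n+c_1\alpha^{n-1}+\dots+c_n=0$ on $\fa$, so $\alpha^n=0$ in $S(\g)/I$. The linear forms $B(Z,\cdot)$ with $Z\in\fz$ are invariant, so they vanish in $S(\g)/I$. These forms and the weights have no common zero in $\fa\setminus\{0\}$, so together they span $\fa^*$. Therefore $S(\g)/I$ is generated by finitely many nilpotent elements of degree one, and $I$ contains all homogeneous elements of degree greater than some $N$.

Finally, let $u\in\U_j$ with $j>N$. Its symbol of degree $j$ lies in $I$, so it is a sum of products $xp$, where $x$ is an element of $\fr'$, an element of $\fk$, or a homogeneous invariant of positive degree, and $p$ is homogeneous of degree $j-\deg x$. A homogeneous invariant is the symbol of its symmetrization, which lies in $\ZU(\g)$. Lift each product to $\U_j$, placing the factors from $\fk$ on the right and the other factors $x$ on the left. By the Poincar\'e--Birkhoff--Witt theorem, the sum of the lifts differs from $u$ by an element of $\U_{j-1}$.
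\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
Let $V$ be the space of $K$-finite vectors of $\pi$, and choose a nonzero, finite dimensional, $K$-stable subspace $W\subset V$. Then $F=\U_NW$ is finite dimensional and $K$-stable. Since $\fk W\subset W$ and $\ZU(\g)$ acts by scalars, Lemma \ref{lem:pbw} gives
$$\U_jW\subset\fr'\,\U_{j-1}W+\U_{j-1}W\quad\text{for }j>N.$$
By irreducibility and induction on $j$, we have $V=\U(\g)W=\U(\fr')F$.

Suppose a vector is orthogonal to $\pi(a^{-1}Ra)F$. By differentiation it is orthogonal to the dense subspace $\U(\fr')F=V$, and so it is zero. Hence $F$ is $a^{-1}Ra$-cyclic, and $E=\pi(a)F$ is $R$-cyclic. The group $Z_K(\fa)$ preserves $F$ and commutes with $a$, so it preserves $E$.
\end{proof}

\section{The Finite Multiplicity Theorem}

We now take $G$ and $H$ as in Theorem \ref{thm:main}, and we put $L=Z_{H\cap K}(\fa)$. Some routine remarks are needed before Proposition \ref{prop:cyclic} can be applied to $H$.

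Since $\theta$ and $\tau$ commute, $\h$ is reductive and $H=(H\cap K)\exp(\h\cap\fs)$. So $H\cap K$ is maximal compact in $H$, and the identity component $H_e$ has finite index. In particular, every $\sigma\in\widehat H$ restricts to a finite sum of irreducible representations of $H_e$. The group $H_e$ is of Harish-Chandra class, with Cartan involution $\theta$. Indeed, its semisimple part has finite center, because $\Ad_G$ maps that part with finite kernel onto a connected linear semisimple group.

We only use the infinitesimal form of \eqref{eq:hyp}. The compact normal subgroup $K_0$ lies in $H\cap K$, so $\h\cap\fk=\fk_0\oplus(\h_1\cap\fk)$, and $\fk_0$ centralizes $\fb$. By \eqref{eq:hyp}, the group $Z_{H_1\cap K}(\fa)$ is transitive on $(H_1\cap K)/Z_{H_1\cap K}(\fb)$. Passing to tangent spaces and adding $\fk_0$, we obtain
\begin{equation}\label{eq:inf}
\fl+Z_{\h\cap\fk}(\fb)=\h\cap\fk.
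\end{equation}
We may assume that $\fb$ is maximal abelian in all of $\h\cap\fs$. To see this, note that $[\fk_0,\h\cap\fs]\subset\fk_0\cap\fs=0$, so $[\h,\h]\cap\fs=[\h\cap\fk,\h\cap\fs]\subset\h_1$. Thus $\h\cap\fs=(\h_1\cap\fs)+\fc$ with $\fc$ central in $\h$, and replacing $\fb$ by $\fb+\fc$ does not change \eqref{eq:inf}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:cyclic} to $G$ and $\tau$ with $R=H$, for which \eqref{eq:r} is trivial. This gives a finite dimensional, $L$-stable, $H$-cyclic subspace $E$ of $\pi$.

Apply Proposition \ref{prop:cyclic} again, with $(G,\tau,\fa,R)$ replaced by $(H_e,\theta,\fb,L_e)$. Condition \eqref{eq:r} is now exactly \eqref{eq:inf}. So for any $\sigma\in\widehat H$, each of the finitely many irreducible summands of $\sigma|_{H_e}$ has a finite dimensional $L_e$-cyclic subspace. The sum $E_\sigma$ of these subspaces is finite dimensional and $L$-cyclic in $V_\sigma$.

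A bounded $L$-equivariant map $V_\sigma\to E$ is determined by its restriction to $E_\sigma$. By Proposition \ref{prop:bound}, for almost every $\sigma$,
\[
m(\sigma,\pi|_H)\le\dim\Hom_L(V_\sigma,E)\le\dim E\cdot\dim E_\sigma<\infty.\qedhere
\]
\end{proof}

\section{The Pairs $(U(n,1;\F),\,U(k;\F)\times U(n-k,1;\F))$}

Let $(G,H)$ be one of the pairs \eqref{eq:pairs}, and put $K_1=H_1\cap K=U(n-k;\F)\times U(1;\F)$. Let $MAN$ be a minimal parabolic subgroup of $H_1$ with $M\subset K_1$, and let $\sigma(\delta,\nu)$ be the unitary principal series attached to $\delta\in\widehat M$ and $\nu\in\widehat A$.

\begin{proposition}
Let $\pi$ be an irreducible unitary representation of $G$, and write $\pi|_H\cong\bigoplus_{\psi\in\widehat{K_0}}\psi\otimes\pi_\psi$. Each representation $\pi_\psi$ of $H_1$ has finite multiplicities. It contains only finitely many discrete series representations, and the series $\sigma(\delta,\nu)$ contributes to it for only finitely many $\delta$.
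\end{proposition}

\begin{proof}
Take $\fa$ to be spanned by the matrix whose only nonzero entries are ones in positions $(1,n+1)$ and $(n+1,1)$. For each $(x,u)\in K_1$, the matrix $\operatorname{diag}(u,I_{k-1},x,u)$ lies in $L$. Hence $H\cap K=K_0L$.

Let $E$ be as in the proof of Theorem \ref{thm:main}, and let $P$ be the orthogonal projection onto $\psi\otimes\pi_\psi$, which commutes with $H$. Let $E_\psi$ be the span of $\pi(K_0)PE$. It is finite dimensional, because every vector of $\psi\otimes\pi_\psi$ is $K_0$-finite. It is stable under $K_0L\supset K_1$, and it is $H_1$-cyclic in $\psi\otimes\pi_\psi$ because $H=H_1K_0$. Proposition \ref{prop:bound}, applied to $K_1\subset H_1$, gives
$$\dim\psi\cdot m(\sigma,\pi_\psi)\le\dim\Hom_{K_1}(V_\sigma,E_\psi)$$
for almost every $\sigma$. The right side is finite by admissibility, and it is zero unless $\sigma$ contains one of the finitely many $K_1$-types of $E_\psi$. A given $K_1$-type occurs in $\sigma(\delta,\nu)$ for only finitely many $\delta$, by Frobenius reciprocity. It also occurs in only finitely many discrete series representations, by a theorem of Harish-Chandra \cite[Section 7.7]{W}.
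\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKL} A.~Aizenbud, D.~Gourevitch, B.~Kr\"otz, and G.~Liu, \emph{Hausdorffness for Lie algebra homology of Schwartz spaces and applications to the comparison conjecture}, Math. Z. \textbf{283} (2016), 979--992; arXiv:1403.5917.

\bibitem{B} E.~P.~van den Ban, \emph{Invariant differential operators on a semisimple symmetric space and finite multiplicities in a Plancherel formula}, Ark. Mat. \textbf{25} (1987), 175--187.

\bibitem{F} J.~Frahm, \emph{On the direct integral decomposition in branching laws for real reductive groups}, J. Lie Theory \textbf{32} (2022); arXiv:2012.08942.

\bibitem{HC} Harish-Chandra, \emph{Representations of a semisimple Lie group on a Banach space. I}, Trans. Amer. Math. Soc. \textbf{75} (1953), 185--243.

\bibitem{HHO} B.~Harris, H.~He, and G.~\'Olafsson, \emph{The continuous spectrum in discrete series branching laws}, Internat. J. Math. \textbf{24} (2013); arXiv:1209.4125. Numbering refers to the preprint of September 2012.

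\bibitem{KO} T.~Kobayashi and T.~Oshima, \emph{Finite multiplicity theorems for induction and restriction}, Adv. Math. \textbf{248} (2013), 921--944.

\bibitem{KS} B.~Kr\"otz and H.~Schlichtkrull, \emph{Multiplicity bounds and the subrepresentation theorem for real spherical spaces}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2749--2762; arXiv:1309.0930.

\bibitem{OV} B.~\O rsted and J.~Vargas, \emph{Restriction of square integrable representations: discrete spectrum}, Duke Math. J. \textbf{123} (2004), 609--633.

\bibitem{W} N.~R.~Wallach, \emph{Real Reductive Groups I}, Pure and Applied Mathematics, vol.~132, Academic Press, 1988.

\bibitem{Y} H.~Yamashita, \emph{Criteria for the finiteness of restriction of $U(\mathfrak g)$-modules to subalgebras and applications to Harish-Chandra modules}, J. Funct. Anal. \textbf{121} (1994), 296--329.

\end{thebibliography}

\end{document}
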